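\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=26mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\title{Fixed surfaces, disk packings, and the nonexistence of ball quotient structures on weighted configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nakano and Matsukawa proved that a GIT quotient of $n\ge9$ weighted ordered points on $\PP^1$ is never the Baily--Borel compactification of an arithmetic ball quotient. We give a short proof, which applies to nonarithmetic lattices as well. The adjunction formula on fixed balls of dimension two, where the cusps can be avoided, excludes the infinite series of reflection groups. The exceptional groups would produce a modular form of negative weight on a fixed disk, and a packing argument shows that the disk has too little area to carry its poles.
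\end{abstract}

\noindent\textit{Use of AI.} This paper was written by an AI system. It uses no computer calculation.

\section{Introduction}
Fix an integer $n\ge9$ and rational numbers $\mu_1,\dots,\mu_n$ with
\[
 0<\mu_i<1,\qquad \mu_1+\dots+\mu_n=2 .
\]
Let $X_\mu$ be the GIT quotient of $(\PP^1)^n$ by $\mathrm{SL}(2,\C)$ for these weights. It is a projective variety of dimension $d=n-3$. Let $\B$ be the complex ball of dimension $d$.

\begin{theorem}\label{main}
Let $\Gamma\subset\mathrm{PU}(1,d)$ be any lattice. Then $X_\mu$ and $\B/\Gamma$ do not become biholomorphic after finitely many points are removed from each. In particular, $X_\mu$ is not isomorphic to the Baily--Borel compactification of an arithmetic ball quotient.
\end{theorem}

The second assertion is the main theorem of Nakano and Matsukawa \cite{NM}. It follows from the first because the compactification adds finitely many points. Weights on walls, torsion, and branching along divisors are all allowed, and $\PP^d$ is among the varieties $X_\mu$. The statement fails for eight equal weights \cite{DM}.

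The case of twelve equal weights was a question of Hulek, Kond\=o and Maeda \cite{HKM}, and seven equal weights are treated in \cite{NM7}. Related work concerns ball quotient structures on $\PP^2$ \cite{Tan} and free algebras of unitary modular forms \cite{WW,MO}.

The proof in \cite{NM} compares the tangent bundle of $X_\mu$ with the normal directions along disks fixed by finite reflection groups. These disks run into the cusps. That proof therefore uses Rains's rings of invariant theta functions \cite{Rains}, flags of local algebras for the exceptional groups, separate results on $\PP^4,\dots,\PP^9$, and enumerations of several hundred cases.

We keep their comparison and make two changes. First, we carry it out on a general curve in a fixed \emph{surface}. Such a curve misses the cusps, and one inequality then handles all groups $G(m,p,k)$ in all dimensions. Second, for the exceptional groups we use the angles between mirrors. They keep the special points of a fixed disk far apart, whereas the tangent bundle of $X_\mu$ forces these points to be dense.

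\begin{center}\small
\begin{tabular}{@{}p{.15\linewidth}p{.79\linewidth}@{}}
\toprule
Range&Steps\\\midrule
All $n\ge9$&Proposition~\ref{disk} finds a disk with irreducible stabilizer. Section~\ref{inv} bounds zeros and poles on the surfaces containing it.\\
$n\ge13$&Propositions~\ref{typeA} and~\ref{monomial}, valid for all $n\ge9$, leave no group in this range.\\
$9\le n\le12$&Proposition~\ref{form} constructs the modular form. Propositions~\ref{upper} and~\ref{lower} give opposite inequalities for an area.\\
\bottomrule
\end{tabular}
\end{center}

No result of \cite{NM} is assumed, but several ideas come from it. Lemmas~\ref{curves} and~\ref{split} and formulas \eqref{g} and \eqref{adj} are versions of its Propositions 2.2, 2.8, 2.14, 3.1, 3.4 and Lemma 3.9. It also bounds the automorphic degree by integrality, using Chern classes. Passing to the leading coefficient of a modular form along a subdomain is the quasi-pullback of Borcherds \cite{Bor}, and forms with poles on arrangements in the ball were studied by Looijenga \cite{Loo}. Bounding the number of special points by disjoint disks and horodisks is classical. The plan of reaching a contradiction on strata of small dimension resembles the method of Nikulin and Vinberg for real hyperbolic reflection groups \cite{Vin}.

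\section{Curves in GIT quotients and fixed balls}
Suppose that Theorem~\ref{main} is false, and take a counterexample with $n\ge9$ minimal. Let $U$ be the common open subset of $X_\mu$ and $\B/\Gamma$. Only finitely many points of $X_\mu$ are not stable, so we may assume that $U$ lies in the smooth stable locus. We write $\pi$ for the quotient map of the ball, and we intersect all images and subvarieties with $U$.

\subsection{The lattice and its finite reflection groups}
The ball consists of the negative lines in a Hermitian space $V$ whose form $\ip{\ }{\ }$ has exactly one negative square. A \emph{mirror} is the fixed hyperplane of a complex reflection in $\Gamma$, and its \emph{order} is that of its pointwise stabilizer. A \emph{fixed ball} is a nonempty intersection $F$ of mirrors. Its \emph{group} $G_F$ is generated by the reflections that fix $F$ pointwise. Fixed balls of dimensions two and one are called \emph{surfaces} and \emph{disks}. Since $U$ is smooth, the stabilizers of points over $U$ are generated by reflections, by the Chevalley--Shephard--Todd theorem.

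We call $F$ \emph{irreducible} if $G_F$ acts irreducibly on the normal space. An \emph{extension} of $F$ is an irreducible fixed ball of codimension one in $F$. We call $F$ \emph{split} if every mirror that meets $F$ without containing it is orthogonal to all mirrors containing $F$. An irreducible fixed ball either is split or has an extension.

By \cite{GR}, $\Gamma$ acts cocompactly on the complement of an invariant family of disjoint horoballs at the cusps, and each cusp stabilizer contains a lattice of Heisenberg translations with finite index. A mirror that meets one of these horoballs passes through its cusp. The fixed balls form a locally finite family. Hence they fall into finitely many orbits, and the stabilizer of each acts on it as a lattice. Their images are algebraic by the theorems of Remmert--Stein and Chow. We fix a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite index.

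Let $B_m\subset U$ be the image of the mirrors of order $m$, and define the class $L$ by
\begin{equation}\label{L}
 (d+1)L=K_U+\sum_m(1-1/m)B_m .
\end{equation}
Its pullback is the class of the tautological line bundle. So $L$ has positive degree on complete curves, and the normal bundle of a mirror has class $-L$.

We use the following facts from the Shephard--Todd classification and the tables of parabolic subgroups; see \cite{LT} and \cite[Appendix C]{OT}. An \emph{axis} or a \emph{plane} of a reflection group is the fixed space of a parabolic subgroup of corank one or two. Its \emph{type} is that subgroup.

\begin{enumerate}
\item[(R1)] The irreducible groups of rank $r\ge5$ are $A_r$, $G(m,p,r)$ with $m\ge2$, $E_6$, $E_7$, $E_8$, $G_{33}$ and $G_{34}$. An irreducible group whose degrees are all equal has rank at most two. We call $A_r$, $D_r$, $E_r$, $G(3,3,r)$, $G_{33}$, $G_{34}$ \emph{simply laced}. In rank $r\ge5$ these are the irreducible groups whose reflections have order two and pairwise commute or generate $A_2$. Each is generated by $r$ reflections, has one class of reflections, and has only simply laced irreducible parabolic subgroups.
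\item[(R2)] An irreducible parabolic subgroup of $G(m,p,r)$ has type $A$ or is $G(m,p,j)$ on a coordinate subspace. For $r\ge4$ the group $G(m,p,r)$ determines its coordinate axes, except that $D_4$ has three systems of coordinate axes.
\item[(R3)] The planes below contain the following axes of irreducible type. In each exceptional group, the parabolic subgroups of any one listed type are conjugate.
\[
\begin{array}{c|c|l@{\qquad}c|c|l}
\text{group}&\text{plane}&\text{axes}&\text{group}&\text{plane}&\text{axes}\\\hline
E_6&D_4&3\,D_5&G(m,m,r)&G(m,m,r-2)&2\,G(m,m,r-1)\\
E_6&A_4&2\,D_5,\ A_5&G_{33}&G(3,3,3)&4\,G(3,3,4)\\
E_7&D_5&2\,E_6,\ D_6&G_{33}&A_3&2\,G(3,3,4),\ 2\,A_4,\ D_4\\
E_8&E_6&3\,E_7&G_{34}&G(3,3,4)&3\,G_{33},\ 2\,G(3,3,5)
\end{array}
\]
\end{enumerate}
The statements on $G_{33}$ and $G_{34}$ can be checked in the following model, where $\zeta=e^{2\pi i/3}$. The roots of $G_{34}$ are the multiples of $e_i-\zeta^ae_j$ and of $(\zeta^{a_1},\dots,\zeta^{a_6})/\sqrt{-3}$ with $\sum a_i\equiv0\pmod3$. The group $G_{33}$ is the stabilizer of a root.

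\subsection{Complete curves in the stable quotient}
A set $I$ of labels is \emph{short} if its total weight is less than one. For short $I$, let $D_I$ be the smooth irreducible locus where the points labeled by $I$ coincide. Put these points at infinity and divide the remaining coordinates by the affine group. This gives a projective space $\PP_I=\PP^{n-|I|-2}$ whose stable part is open in $D_I$. If $I$ is a maximal short set, then $D_I$ is the complement of a finite subset of $\PP_I$.

The tangent lines at the marked points define line bundles $M_i$ and a surjection $\bigoplus M_i\to T_U$, whose kernel is the adjoint bundle. Thus $-K_U=\sum M_i$. The $M_i$ generate $\operatorname{Pic}(U)\otimes\mathbb Q$, as one sees by pulling divisors back to $(\PP^1)^n$. The equation $\phi_{ij}=z_i-z_j$ of $D_{ij}$ is a section of a square root of $M_i\otimes M_j$, which restricts to $M_i=M_j$ on $D_{ij}$.

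A covector $\omega$ has components $\omega_i=\omega|_{M_i}$. If $\omega\ne0$, at least two of them are nonzero. Along $D_I$, the components outside $I$ vanish exactly when $\omega$ is conormal to $D_I$, that is, a combination of the $d\phi_{ij}$ with $i,j\in I$.

For a nonconstant map from a smooth connected projective curve $C$ to $U$, put
\[
 m_i=M_i\cdot C,\quad a=-K_U\cdot C,\quad t=L\cdot C,\quad I=\{i:m_i<0\},\quad \ell=|I|.
\]

\begin{lemma}\label{curves}
\begin{enumerate}
\item[(a)] The curve lies in $D_I$. There are $e\ge0$ and $\delta_j\ge0$ with $m_i=-e$ for $i\in I$ and $m_j=e+2\delta_j$ for $j\notin I$, where $e=0$ if $\ell=0$. With $\delta=\sum\delta_j$, we have $a=(n-2\ell)e+2\delta$.
\item[(b)] Let $\omega:T_U|_C\to Q$ be a nonzero map to a line bundle. Then $\deg Q\ge-e$. Moreover $\deg Q\ge e$, unless $\ell\ge2$ and $\omega$ is conormal to $D_I$.
\item[(c)] If $1\le\ell\le3$, a general line $\beta_I\subset\PP_I$ lies in $U$, and $t\ge e\,L\cdot\beta_I+2\delta/7$.
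\item[(d)] If $\ell\le1$, then either $t\ge2(e+\delta)/7$, or else $U$ has finite complement in $\PP^d$, $\delta=0$, and $e$ is the degree of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $m_i=m_j$ if $C\subset D_{ij}$, and $m_i+m_j=2D_{ij}\cdot C\ge0$ otherwise. This gives (a). A nonzero component $\omega_j$ forces $\deg Q\ge m_j$, which gives (b).

If $m_i+m_j>0$, the two points collide somewhere on $C$, so $\{i,j\}$ is short. Hence, if $\delta_j>0$, moving the $j$th point while the others stay in general position gives a rational curve $\gamma_j\subset U$. On it $M_j$ has degree two and the other $M_i$ have degree zero. If $e>0$, all pairs outside $I$ are short, so $\beta_I\subset U$. The degrees of the $M_i$ on $\beta_I$ are $-1$ for $i\in I$ and $1$ otherwise. Comparing degrees, we get
\[
 t=e\,L\cdot\beta_I+\sum_j\delta_j\,L\cdot\gamma_j ,
\]
where terms with coefficient zero are omitted.

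By generic smoothness, a general $\gamma_j$ crosses the branch divisor transversally at smooth points. There are at least $d+2$ of these points. Indeed, $h^0(T_U|_{\gamma_j})\ge d+2$ by Riemann--Roch, so otherwise some nonzero section is tangent to the branch divisor at all of them. Since $w\partial_w=z\partial_z/m$ for $w=z^m$, it lifts to a holomorphic section of the tangent bundle of $\B/\Gamma'$ along a compact curve. This is impossible, because the holomorphic bisectional curvature is negative. Now \eqref{L} gives
\[
 L\cdot\gamma_j\ge\frac{-2+(d+2)/2}{d+1}\ge\frac27 .
\]
This proves (c), and (d) for $\ell=0$. Let $I=\{i\}$. If some pair $\{i,j\}$ is short, then $\beta_I$ is numerically equivalent to $\beta_{\{i,j\}}+\gamma_j$, so $L\cdot\beta_I\ge2/7$. Otherwise $I$ is a maximal short set, and the second alternative of (d) holds.
\end{proof}

\subsection{Existence of irreducible disks}
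Let $F$ be a fixed ball of dimension at least two, and let $\Pi$ be its stabilizer in $\Gamma'$. Take a general complete intersection curve in the closure of $\pi(F)$. It lies in $U$. It meets the image of every fixed ball of codimension one in $F$, and misses the smaller ones. A \emph{test curve} is a component of its normalized inverse image in $F/\Pi$.

Write $V=V_F\oplus E$, where $V_F$ is the span of $F$ and $E=V_F^\perp$, and write points of $\B$ as $[\xi+x]$ accordingly. The group $\Pi$ commutes with $G_F$, since the commutators lie in $G_F\cap\Gamma'$. So it acts by scalars on the irreducible summands of $E$. When $F$ is irreducible, we lift $\Pi$ so that it acts trivially on $E$.

An invariant function of $\xi$ that is homogeneous of degree $w$ is a section of a line bundle of degree $-wt$ on a test curve. Let $p(x)$ be a basic invariant of $G_F$. At a general point of $F$, the map $\B/G_F\to U$ is a local isomorphism. So $dp$ is a covector on $U$ along $F$, homogeneous of degree $\deg p$ in $\xi$.

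\begin{lemma}\label{split}
Let $F$ be a split fixed ball of dimension at least two. Then $\pi(F)=D_I$ for a maximal short set $I$, all degrees of $G_F$ equal one number $h$, and $L$ has degree $1/h$ on lines in $\PP_I$. No such $F$ exists for a ball quotient that agrees with a projective space up to finite sets.
\end{lemma}
\begin{proof}
Along a test curve $C$, every stabilizer is the product of $G_F$ and a cyclic group. So the basic invariants $p_1,\dots,p_s$ of $G_F$ are everywhere part of a local coordinate system on $U$. Their differentials map $T_U|_C$ onto a sum of line bundles of degrees $-t\deg p_j<0$. This cannot happen on a projective space.

By Lemma~\ref{curves}, $C\subset D_I$ and all $dp_j$ are conormal to $D_I$. As $C$ is general, $\pi(F)\subset D_I$, and comparing codimensions gives equality. The sum of line bundles is thus the normal bundle $M_i^{\oplus s}$ of $D_I$, so $t\deg p_j=e$ for all $j$.

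The same reasoning applies to a general member of any family of complete curves covering $D_I$. All pairs outside $I$ are short. If $I\cup\{j\}$ were short, moving the $j$th point would give such a family with all $m_i\ge0$, a contradiction. So $I$ is maximal, and the family of lines gives the degree $1/h$.
\end{proof}

\begin{proposition}\label{disk}
Every irreducible fixed ball of positive dimension and of codimension at least three contains an irreducible disk. An irreducible disk exists.
\end{proposition}
\begin{proof}
By Lemma~\ref{split} and (R1), such a ball has an extension unless it is a disk. This proves the first assertion.

Suppose that no irreducible fixed ball has codimension three. A general curve in $U$ has $\ell\le1$ and hence $a\ge0$, so a mirror exists by \eqref{L}. This mirror or an extension of it is split. Call it $F$, with $\pi(F)=D_I$. Some mirror cuts $F$ in a hyperplane $F'$, since otherwise the lines in $\PP_I$ would lift to the ball.

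If $F'$ is not split, it contains a fixed ball $F''$ whose group is the product of $G_F$ and an irreducible group of rank two. Then $F''$ is split by our assumption, and $\dim F''\ge d-4\ge2$. In both cases Lemma~\ref{split} gives a short set strictly containing $I$, a contradiction.
\end{proof}

The next lemma holds for all $d\ge3$.

\begin{lemma}\label{integral}
Let $U$ have finite complement in $\PP^d$, and let $L$ have degree $\lambda$ on lines. Suppose that every irreducible fixed ball of codimension two in a mirror of order $m$ has group $A_2$ or $G(m,1,2)$. Then $m\lambda\deg B_m\in\Z$. If moreover $m=2$ and all mirrors have order two, the denominator $q$ of $2\lambda$ satisfies $q^2\mid d+1$.
\end{lemma}
\begin{proof}
In these groups, and in products of two cyclic groups, an element preserving a mirror of order $m$ acts on its normal line by an $m$th root of unity. So the $m$th power of the normal bundle of the mirrors descends to the normalization of a general plane section of $B_m$. Its degree there is $-m\lambda\deg B_m$. In the last case \eqref{L} gives $\deg B_2=(d+1)(2\lambda+2)$, so $(d+1)\,2\lambda\,(2\lambda+2)$ is an integer.
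\end{proof}

\section{Invariants along fixed surfaces}\label{inv}
From now on $Z$ is an irreducible surface. Its group $S$ has rank $k=d-2\ge4$. Near a general point of an extension, the group $T$ of that extension acts linearly on $E\oplus\C$. The second summand is the axis of $S$, and its coordinate $u$ is a local equation of the extension in $Z$. We write $h_T\ge h_T'$ for the two largest degrees of $T$, and similarly for $S$.

\begin{lemma}\label{poles}
Let $p,p'$ be basic invariants of $S$. The covector $dp$ has poles on $Z$ only along extensions, of order at most $h_T-\deg p$. The poles of $dp\wedge dp'$ have order at most $h_T+h_T'-\deg p-\deg p'$.
\end{lemma}
\begin{proof}
Along a reducible disk, $p$ remains a local coordinate on $U$. Along an extension, the basic invariants $g_i$ of $T$ and a coordinate on the disk are local coordinates on $U$. By homogeneity, $\partial p/\partial g_i$ restricts on the axis to a constant multiple of $u^{\deg p-\deg g_i}$.
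\end{proof}

Suppose that $\phi=\phi_{ij}$ vanishes on $Z$. Its \emph{leading form} is the lowest homogeneous part of its expansion in $x$. The degree $b\ge1$ of this part is the multiplicity of $\phi$ along $Z$. Each coefficient of the leading form is a holomorphic $\Pi$-invariant section of $M_i$, homogeneous of degree $-b$ in $\xi$. On a test curve it is a section of a line bundle of degree $m_i+bt$.

The same holds for the coefficient of $dp$ in $d\phi$, with $\deg p$ in place of $b$. If that coefficient is nonzero, then $b\le\deg p$. Since $D_{ij}$ is smooth, $d\phi\ne0$, and therefore $b\le h_S$.

Let $S=G(m,p,k)$. Its basic invariants are $f_1,\dots,f_{k-1}$ and $P=(x_1\cdots x_k)^{m/p}$, where $f_j$ is the $j$th elementary symmetric function of the $x_i^m$. Note that $f_0=1$ and $f_k=P^p$. An extension is \emph{standard} for these coordinates if $T=G(m,p,k+1)$ in the coordinates $x_1,\dots,x_k,u$. The basic invariants of $T$ are then
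\begin{equation}\label{g}
 g_j=f_j+u^mf_{j-1}\quad(1\le j\le k),\qquad P'=u^{m/p}P .
\end{equation}

\begin{lemma}\label{standard}
The following hold along a standard extension.
\begin{enumerate}
\item[(a)] The pole of $dP$ has order at most $m/p$. If $(df_{j+1})_i=0$ on $Z$, the pole of $(df_j)_i$ has order at most $m$.
\item[(b)] Write $d\phi=\sum_{j<k}c_j\,df_j+c\,dP$. The first nonzero $c_j$ is divisible by $u^m$. If all $c_j$ vanish, $c$ is divisible by $u^{m/p}$.
\item[(c)] The coefficient of $f_1^{\alpha_1}\cdots f_{k-1}^{\alpha_{k-1}}P^j$ in the leading form of $\phi$ is divisible by $u^{m|\alpha|+jm/p}$. The same is true for the leading form of the restriction of $\phi$ to $x_1=\dots=x_s=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $Z$ we have $dP'=u^{m/p}dP$ and $dg_{j+1}=df_{j+1}+u^mdf_j$ for $j\ge1$. This gives (a).

Write $d\phi=\sum\psi_jdg_j+\psi\,dP'$ with holomorphic coefficients. Since $d\phi$ is conormal to $Z$, we have $\psi_1=0$. Now (b) follows from $c_j=\psi_j+u^m\psi_{j+1}$.

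For (c), expand $\phi$ as a power series in $g_2,\dots,g_k,P'$. These have the algebraically independent leading forms $u^mf_1,\dots,u^mf_{k-1},u^{m/p}P$. On the subspace, the same is true of those among them that do not vanish.
\end{proof}

\begin{lemma}\label{excess}
Let $\Psi\ne0$ be a homogeneous $T$-invariant polynomial with multiplicity $b\ge1$ along the axis of $S$, and put $\varepsilon=\deg\Psi-b$. Then:
\[
\begin{array}{c|l@{\qquad}c|l}
S\subset T&\text{bound}&S\subset T&\text{bound}\\\hline
A_k\subset A_{k+1}&\varepsilon\ge2&E_7\subset E_8&\varepsilon>\min(2b/3,12)\\
D_5\subset E_6&\varepsilon\ge\min(b,6)&G(3,3,4)\subset G_{33}&\varepsilon\ge\min(b,9)\\
E_6\subset E_7&\varepsilon>\min(b/2,6)&G_{33}\subset G_{34}&\varepsilon\ge\min(b,18)
\end{array}
\]
Along an extension with group $T$, the order of vanishing of each coefficient of the leading form of $\phi$ satisfies the same bound.
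\end{lemma}
\begin{proof}
We have $\Psi=u^\varepsilon\Psi_0(x)+(\text{lower powers of }u)$, where $\Psi_0$ is an $S$-invariant of degree $b$. So the last assertion follows by expanding $\phi$ in homogeneous $T$-invariants.

In type $A$, view $\Psi$ as a symmetric polynomial invariant under simultaneous translation of the variables. Its degree in each variable is $\varepsilon$. If $\varepsilon\le1$, it is a multiple of an elementary symmetric polynomial, which is not translation invariant.

In the other cases, take a plane through the axis. Let $c$ be the multiplicity of $\Psi$ along it, and let $b_i$ be the multiplicities along its other axes. Some derivative of $\Psi$ of order $c$ restricts to a nonzero binary form on the plane. Counting its zeros gives
\begin{equation}\label{bezout}
 \varepsilon\ge\sum_i(b_i-c).
\end{equation}
Here $b_i=b$ for axes of type $S$, by (R3). Also, $c$ is at most the multiplicity of $\Psi_0$ along the line in which the plane meets $E$.

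Let $T=E_6$ or $G_{33}$, so that $S=G(m,m,k)$. Suppose that $\Psi_0$ contains the monomial $f^\alpha P^j$. Then its degree in $x_k$ is at least $m|\alpha|+j$. The planes of types $D_4$ and $G(3,3,3)$ give $\varepsilon\ge2(2|\alpha|+j)$ and $\varepsilon\ge3(3|\alpha|+j)$, respectively. This suffices unless $\Psi_0$ is a multiple of a power of $P$ or, for $E_6$, of a single $f_i$. In those cases $\Psi_0(1,\dots,1)\ne0$. Then $c=0$ for the plane of type $A_4$ or $A_3$, and $\varepsilon\ge b$.

Let $T=E_7$. The bound for $E_6$, applied to $\Psi_0$, gives $b-c\ge\min(b/2,6)$. If $c=0$, then $\varepsilon\ge b$. If $c>0$, the multiplicity along the axis of type $D_6$ exceeds $c$, because a nonconstant invariant of $D_6$ involves every coordinate. Hence $\varepsilon>b-c$.

For $E_8$ and $G_{34}$, \eqref{bezout} gives $\varepsilon\ge2(b-c)$. The bounds for $E_7$ and $G_{33}$ give $b-c>\min(b/3,6)$ and $b-c\ge\min(b/2,9)$, respectively.
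\end{proof}

\section{The infinite series and thirteen or more points}
Suppose that all extensions of $Z$ have the same type $T$. Take a test curve in $Z$, and let $R>0$ be its intersection number with the sum of the extensions. Let $N_S$ and $N_T$ be the numbers of reflections in $S$ and $T$. Pull \eqref{L} back to $\B/\Gamma'$. A mirror containing $Z$ has degree $-t$ on the curve, and the other mirrors have nonnegative degree. Hence
\begin{equation}\label{adj}
 a+(k+3)t\ge-N_St+(N_T-N_S)R .
\end{equation}
Since $n=k+5$, we have $a=(k+3)e+2\delta$ whenever $\ell\le1$.

In the last case of Lemma~\ref{integral}, the condition $q^2\mid k+3$ gives $q\le k-3$, and $\lambda\ge1/(2q)$. Since $k(k+1)/2-2>5(k-3)$, it follows in that case that
\begin{equation}\label{lambda}
 \bigl(k(k+1)/2-2\bigr)\lambda>5/2 .
\end{equation}

\begin{proposition}\label{typeA}
Some irreducible disk is not of type $A$.
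\end{proposition}
\begin{proof}
Otherwise Proposition~\ref{disk} gives a surface with $S=A_k$, all of whose extensions have type $A_{k+1}$. The differential of the invariant of degree $k+1$ maps $T_U|_C$ to a line bundle of degree $Q=R-(k+1)t$. With $\eta=k(k+1)/2-2\ge8$, inequality \eqref{adj} reads
\[
 a\ge(k+1)Q+\eta t .
\]
If $\ell\ge2$, apply Lemma~\ref{excess} to $\phi_{ij}$ with $i,j\in I$. It gives $2R\le-e+(k+1)t$. The right side is at most $R$, because $Q\ge-e$. This contradicts $R>0$.

So $\ell\le1$ and $Q\ge e$, whence $\eta t\le2(e+\delta)$. By Lemma~\ref{curves}(d), $U$ has finite complement in $\PP^d$ and $\eta\lambda\le2$. By Lemma~\ref{split}, every irreducible fixed ball of codimension one or two now contains an irreducible disk, and so has type $A$. Thus \eqref{lambda} applies, a contradiction.
\end{proof}

\begin{proposition}\label{monomial}
Let $m\ge2$.
\begin{enumerate}
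\item[(i)] If $S=G(m,p,k)$ with $p\ge2$, the extensions of $Z$ are not all standard for one system of coordinates.
\item[(ii)] Every irreducible disk is simply laced.
\end{enumerate}
\end{proposition}
\begin{proof}
By (R1) and (R2), an irreducible disk that is not simply laced lies in a surface with group $G(m,p,k)$ whose extensions are all standard. So for both parts we must exclude a surface with only standard extensions. We treat $p\ge2$ first. For $p=1$ we may then assume that every irreducible disk is simply laced or has group $G(m',1,k+1)$ with $m'\le m$.

Put $q_j=m(R-jt)$ and $\eta=mk(k+1)/2-k-3\ge10m-7$. We have $N_S=mk(k-1)/2+k(m/p-1)$ and $N_T-N_S=mk+m/p-1$. Thus \eqref{adj} reads
\begin{equation}\label{mono}
 a\ge(k+1/p-1/m)\,q_k+\eta t .
\end{equation}
By Lemma~\ref{standard}(a), $dP$ maps $T_U|_C$ to a line bundle of degree $q_k/p$.

\smallskip\noindent\emph{The case $\ell\le1$.} Here $q_k\ge pe$, so
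\[
 \eta t\le(k+2-kp+p/m)e+2\delta .
\]
The coefficient of $e$ is negative if $p\ge2$, and at most $5/2$ if $p=1$. Since $\eta\ge13$, Lemma~\ref{curves}(d) leaves only the case where $p=1$, $U$ has finite complement in $\PP^d$, and $\eta\lambda\le5/2$. By Lemma~\ref{split}, the irreducible fixed balls of codimension one and two then contain irreducible disks. So Lemma~\ref{integral} applies.

For $m=2$ this contradicts \eqref{lambda}. For $m\ge3$, repeat the derivation of \eqref{adj}, keeping the term $B_m$ of \eqref{L} as it is. This gives
\[
 (k+3)(e+t)\ge(1-1/m)\,e\deg B_m-\tfrac12mk(k-1)t+mkR .
\]
Substitute $mR\ge e+mkt$ and $t=\lambda e$. Since $m\lambda\deg B_m\ge1$ and $\eta>7m$, we obtain the contradiction
\[
 3\ge(1-1/m)\deg B_m+\eta\lambda\ge\tfrac23\deg B_m+7/\deg B_m>4 .
\]

\smallskip\noindent\emph{The case $\ell\ge2$.} Now $\pi(Z)\subset D_I$. We first determine the conormal space of $D_I$ along $Z$. Apply Lemma~\ref{standard}(b) to $\phi=\phi_{ij}$ with $i,j\in I$. If $c_r$ is the first nonzero coefficient, then $q_r\le-e$. If all $c_r$ vanish, then $q_k\le-pe$. In either case $q_k<0$. By Lemma~\ref{curves}(b), $dP$ is conormal to $D_I$ and $q_k\ge-pe$.

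The numbers $q_r$ decrease strictly with $r$. If $p=1$, it follows that all $c_r$ vanish. If $p\ge2$, then $df_k=0$, so $df_{k-1}$ has poles of order at most $m$ and $q_{k-1}\ge-e$. Then only $c_{k-1}$ can be nonzero. Thus $s=\ell-1$ is $1$ or $2$. The conormal space is spanned by $dP$, together with $df_{k-1}$ if $s=2$. In the latter case $p\ge2$ and $q_{k-1}=-e$.

The covector $df_{k-s}$ is not conormal to $D_I$. So it has a nonzero component at a label outside $I$, and the component of $df_{k-s+1}$ at that label vanishes. Lemma~\ref{standard}(a) gives
\begin{equation}\label{positive}
 q_{k-s}\ge e>0 .
\end{equation}
If $s=2$, then $q_{k-2}=2q_{k-1}-q_k\le(p-2)e$, and so $m\ge p\ge3$.

Let $Y\subset\B$ be the ball $x_1=\dots=x_s=0$. We claim that each $\phi$ vanishes on $Y$. Otherwise take a nonzero coefficient, say of $f^\alpha$, in the leading form of $\phi|_Y$. Remove the zeros given by Lemma~\ref{standard}(c). What remains is a section of a line bundle of degree $-e-\sum_{r\le k-s}\alpha_rq_r$, and this degree is negative by \eqref{positive}. This proves the claim. Hence $Y$ is a component of $\pi^{-1}(D_I)$, and the smooth variety $D_I$ is the quotient of $Y$ by its stabilizer.

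Near a general point of $Z$ we can now write $\phi=\psi P$ if $s=1$, and $\phi=\psi P+\psi'f_{k-1}$ if $s=2$. Choose the pair in $I$ so that $\psi$ is a unit. Consider the coefficient of $(x_1\cdots x_s)^{m/p}$ in the expansion of $\phi$ along $Y$. It is a nonzero section of a line bundle of class $M_i+(sm/p)L$, and locally it equals $\psi\,(x_{s+1}\cdots x_k)^{m/p}$. It vanishes to order $m/p$ along $x_{s+1}=0$, where $Y\to D_I$ has ramification index $m$. The image of this divisor contains $\pi(Z)$, whose general point lies in $\PP_I$. So it is a hypersurface in $\PP_I$, and it meets the line $\beta_I$. Therefore $-1+(sm/p)L\cdot\beta_I\ge1/p$, and Lemma~\ref{curves}(c) gives
\[
 t\ge\frac{p+1}{sm}\,e+\frac27\,\delta .
\]
On the other hand, \eqref{mono} with $a=(k+3-2s)e+2\delta$ and $q_k\ge-pe$ gives
\[
 \eta t\le\bigl(k(p+1)+4-2s-p/m\bigr)e+2\delta .
\]
These two inequalities are incompatible. Indeed, $\eta>7$ always; for $s=1$ we have $\eta>m(k+1)$; and for $s=2$ we have $\eta>2mk-3/2\ge2mk-2p/(p+1)$, because $m\ge p\ge3$ and $k\ge4$.
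\end{proof}

\begin{corollary}\label{cases}
There is an irreducible surface $Z$ of one of the following kinds. In particular $n\le12$.
\begin{itemize}
\item \emph{The complex case:} $S=G(3,3,4)$ or $G_{33}$.
\item \emph{The real case:} all irreducible disks have type $A$, $D$ or $E$. Either $S=D_5,E_6,E_7$ and $Z$ has an extension of type $E_{k+1}$, or $S=D_4$ and $Z$ has standard extensions for at least two of its three systems of coordinates.
\end{itemize}
\end{corollary}
\begin{proof}
A disk of type $G_{33}$ or $G_{34}$ gives the complex case. Suppose that there is none. Then Proposition~\ref{monomial} excludes $G(3,3,k+1)$ and leaves only the types $A$, $D$, $E$. A disk of type $E$ gives the real case. Otherwise Proposition~\ref{typeA} gives a disk of type $D_{k+1}$. A surface of type $D_k$ containing it has an extension that is not standard for the same coordinates. By (R2), $k=4$.
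\end{proof}

\section{Nine to twelve points}
Fix a surface $Z$ as in Corollary~\ref{cases}. A \emph{unit} is $\pm1$ in the real case and a sixth root of unity in the complex case.

\subsection{Angles between mirrors}
A \emph{root} is a vector $r\in V$ with $\ip rr=2$ whose orthogonal complement is a mirror.

\begin{lemma}\label{gap}
Every irreducible fixed ball of codimension two has group $A_2$. Hence any two roots satisfy $|\ip r{r'}|\in\{0,1\}\cup[2,\infty)$. If $z-1$, $z$, $z+1$ are inner products of roots, then either $z\in\Z$ or all three have absolute value at least $2$.
\end{lemma}
\begin{proof}
Let $F$ be such a ball. If it has an extension, it is simply laced by Propositions~\ref{disk} and~\ref{monomial}.

Suppose that $F$ is split. By Lemma~\ref{split}, its quotient by its stabilizer agrees up to finite sets with $\PP^{d-2}$, and $\lambda=1/h$ with $h\ge3$. This projective space is the GIT quotient obtained by merging the labels in $I$. The minimality of $n$ therefore gives $d-2\le5$.

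The point stabilizers along $F$ are products $G_F\times J$, acting on $F$ through $J$. So the irreducible groups of the induced lattice are groups of irreducible fixed balls of $\Gamma$. Those of rank at most two extend to rank three, by the last assertion of Lemma~\ref{split}, and are therefore simply laced. By Lemma~\ref{integral}, the square of the denominator of $2/h$ divides $d-1\in\{5,6\}$. This is impossible.

Two distinct mirrors meet exactly when $|\ip r{r'}|<2$, which gives the second assertion. For the third, suppose that $z\notin\Z$ and that one of the three numbers has absolute value less than $2$. Then it has absolute value $1$, and so does each neighbor in turn. This contradicts $|z-1|^2+|z+1|^2=2|z|^2+2$.
\end{proof}

The following table lists the possible extensions $T$ of $S$. The last two columns are explained in Section~\ref{restriction}.
\begin{equation}\label{table}
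\begin{array}{c|c|c|c|l}
S&T&\theta&\sigma_0&J\ (\sigma,\kappa)\\\hline
D_4&D_5&1/3&1&D_6\ (1,\tfrac14),\quad E_6\ (\tfrac34,\tfrac38)\\[2pt]
D_5&E_6&1/2&3/4&E_7\ (\tfrac23,\tfrac13)\\[2pt]
D_5&D_6&1/3&1&D_7\ (1,\tfrac14)\\[2pt]
E_6&E_7&1/2&2/3&E_8\ (\tfrac12,\tfrac13)\\[2pt]
E_7&E_8&2/3&1/2&\text{none}\\\hline
G(3,3,4)&G_{33}&1&2/3&G_{34}\ (\tfrac12,\tfrac7{10})\\[2pt]
G(3,3,4)&G(3,3,5)&2/5&1&G(3,3,6)\text{ or }G_{34}\ (1,\tfrac27)\\[2pt]
G_{33}&G_{34}&2&1/2&\text{none}
\end{array}
\end{equation}

\subsection{A modular form of negative weight}
A \emph{form of degree $w$} is a nonzero $\Pi$-invariant meromorphic function on the cone over $Z$ that is homogeneous of degree $w$ and has poles only along extensions. In other words, it is a modular form of weight $-w$. By Hartogs's theorem it suffices to construct it over $U$. On a test curve it has $wt$ more poles than zeros. So a form of degree $w\ge0$ without poles has $w=0$ and does not vanish along any extension.

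\begin{proposition}\label{form}
There is a form $f$ of degree $w>0$ whose pole along each extension has order at most $\theta w$, with $\theta$ as in \eqref{table}. If $S=D_5$ and $f$ has a pole along an extension of type $E_6$, its poles along those of type $D_6$ have order at most $w/4$.
\end{proposition}
\begin{proof}
The largest degrees of $D_r,E_6,E_7,E_8$ are $2r-2,12,18,30$. The two largest degrees of $G(3,3,4)$, $G(3,3,5)$, $G_{33}$, $G_{34}$ are $(9,6)$, $(12,9)$, $(18,12)$, $(42,30)$.

Let $\omega$ be the differential of the basic invariant of degree $h=h_S$. If some product $\omega_i\omega_j\phi_{ij}^2$ is nonzero on $Z$, it is a form of degree $2h$ with poles of order at most $2(h_T-h)$, and we are done. Otherwise all labels with $\omega_i\ne0$ coincide along $Z$. Fix such a label $i$, and let $I$ be the set of all labels that coincide with it along $Z$.

Take a pair in $I$, with equation $\phi$ of multiplicity $b\le h$, and a nonzero coefficient $c$ of its leading form. Then $c\,\omega_i$ is a form of degree $h-b$. Its pole along an extension has order at most $h_T-h-\operatorname{ord}c$, and $\operatorname{ord}c$ is bounded below by Lemmas~\ref{standard}(c) and~\ref{excess}.

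\smallskip\noindent\emph{$S=E_6$ or $E_7$.} The pole order is strictly less than $\theta(h-b)$. If $b=h$, the form has degree zero and vanishes along the extensions, which is impossible. So $b<h$, and we are done.

\smallskip\noindent\emph{$S=D_5$.} The same strict bound holds along extensions of type $E_6$. If $b\ne5$, every monomial of degree $b$ involves some $f_j$. Then there is no pole along extensions of type $D_6$, and we conclude as before. If $b=5$, the form has degree $3$, no pole along type $E_6$, and at most simple poles along type $D_6$.

\smallskip\noindent\emph{$S=D_4$.} If $b=2$, the form has positive degree and no pole, which is impossible.

If $b=6$, the forms $c\,\omega_i$ have degree zero and no pole, so they do not vanish along extensions. Hence, in coordinates for which some extension is standard, the leading form is a multiple of $f_3$. This cannot hold for two systems, because $f_3$ vanishes on its own coordinate axes and not at $(1,1,1,\pm1)$.

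So $b=4$. The products of the coordinates in the three systems are proportional to $P$ and $f_1^2-4f_2\pm8P$. Call them $P_1,P_2,P_3$. Let $c_r$ be the value on the leading form of a nonzero linear functional that kills $f_1^2$ and $P_r$. The group of a standard extension contains the change of sign of $x_1$ and $u$, which preserves $Z$ and exchanges the other two systems. Therefore the stabilizer of $Z$ permutes the three systems transitively.

If one $c_r$ were identically zero, all would be. The leading form would then be a multiple of $f_1^2$, giving a form of positive degree without poles. So $c_1c_2c_3\,\omega_i^3$ is a form of degree $6$. Along any extension, one $c_r$ has order at least two and the others have order at least one. Its poles therefore have order at most $2$.

\smallskip\noindent\emph{The complex case.} Let $\omega'$ be the differential of the basic invariant of degree $h_S'$. Suppose that $\omega'_j\ne0$ for some $j\notin I$. Then $(\omega_i\omega'_j-\omega_j\omega'_i)\phi_{ij}^2$ is a form, and Lemma~\ref{poles} applies to it. For $S=G(3,3,4)$ it has degree $15$ and poles of order at most $15$ and $6$. For $S=G_{33}$ it has degree $30$ and poles of order at most $42$.

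Otherwise $\omega'$ is conormal to $D_I$, so we can choose the pair with $b\le h_S'$. For $S=G_{33}$ we have $b\le12$, and the poles of $c\,\omega_i$ have order at most $24-b\le2(18-b)$. For $S=G(3,3,4)$ we have $b\le6$, and the poles along type $G_{33}$ have order at most $9-b$. Along type $G(3,3,5)$ there is no pole unless $b=4$. In that case the degree is $5$ and the order is at most $2$.
\end{proof}

\subsection{Restriction to a disk}\label{restriction}
The form $f$ has a pole. Let $T$ be the first type in \eqref{table} along which it has one. Among the extensions of this type, choose a disk $\Delta$ with the largest pole order $\nu$. Then
\[
 g=(u^\nu f)|_\Delta
\]
is nonzero and homogeneous of degree $w+\nu$, and $|g|$ is invariant under the stabilizer $\Pi_\Delta$ of $\Delta$ in $\Gamma'$. Here $u$ is the coordinate along a unit vector $v_0\in V_Z$ orthogonal to $V_\Delta$. We give $\Delta$ the metric of curvature $-1$.

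Let $\Phi\subset V_\Delta^\perp$ be the $T$-orbit of a root of $T$. It is stable under units. If $\alpha\in\Phi$ is neither orthogonal nor proportional to $v_0$, then $|\ip\alpha{v_0}|^2$ is the number $\sigma_0$ in \eqref{table}. Moreover, these values $\ip\alpha{v_0}$ agree up to units.

A point of $\Delta$ is \emph{special} if its group $J$ is listed in the row of $T$ in \eqref{table}. Such a point is $v^\perp$ for a vector $v\in V_\Delta$ with $\ip vv=\sigma$, where $\varpi+v$ is a root of $J$ and $\varpi\in V_\Delta^\perp$. For $G(3,3,5)\subset G_{34}$ we take a root of the subgroup $G(3,3,6)$. The vector $\varpi$ spans an axis of $T$, of type $A_4$ if $J=E_6$ and of type $S$ otherwise. The axes of each such type are conjugate. So we may scale the roots so that $\varpi$ runs over a $T$-orbit depending only on $\sigma$, and $\ip\alpha\varpi$ takes the value zero and all unit values for $\alpha\in\Phi$. The orbit consists of coordinate vectors if $\sigma=1$. It consists of the $16$, $27$, $56$ minuscule weights for $J=E_6,E_7,E_8$, and of $80$ vectors for $G_{33}\subset G_{34}$.

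\begin{lemma}\label{cusp}
Let the isotropic vector $\rho\in V_\Delta$ represent a cusp. There is a lattice $\Lambda\subset\C$, stable under units, such that the roots orthogonal to $\rho$ are, up to scalars, the vectors $\alpha+\lambda\rho$ with $\alpha\in\Phi$ and $\lambda\in\Lambda$.
\end{lemma}
\begin{proof}
The reflections fixing $\rho$ generate a finite irreducible group $G\supset T$ on $\rho^\perp/\C\rho$. It is simply laced by Lemma~\ref{gap}. Lifts of $d-1$ generating reflections generate a copy of $G$ that fixes a disk. So $|G|$ divides the order of the group of an irreducible disk. Among the groups allowed in the case at hand, $T$ has the largest order unless it is $D_6$ or $G(3,3,5)$. The orders of these two do not divide $|E_6|=|G_{33}|=51840$. Hence $G=T$.

The set $\Lambda$ of all $\lambda$ for which $\alpha+\lambda\rho$ is a root does not depend on $\alpha\in\Phi$, and so it is stable under units. It is additive, because the sum of two roots with inner product $-1$ is a root. It is discrete, and conjugation by Heisenberg translations shows that it has rank two.
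\end{proof}

Scale $\rho$ so that $1$ is a shortest nonzero vector of $\Lambda$. Then $\vol\Lambda\ge\sqrt3/2$. To the cusp we attach
\[
 v=\rho,\qquad\varpi\in\Phi,\qquad\sigma=0,\qquad
 \kappa=\begin{cases}\pi/(4\vol\Lambda)<0.91&\text{in the real case,}\\ \pi/(3\vol\Lambda)<1.21&\text{in the complex case.}\end{cases}
\]
Every special point and every cusp now has a \emph{region}
\[
 \Omega_v=\{[\xi]\in\Delta:\ |\ip\xi v|^2<-\kappa\ip\xi\xi\}.
\]
For a special point, this is the metric disk of area $4\pi\kappa/\sigma$ centered there. For a cusp it is a horodisk. Let $\mathcal A$ be the integral over $\Delta/\Pi_\Delta$ of the sum of the indicator functions of all regions.

\begin{proposition}\label{upper}
We have $\area(\Delta/\Pi_\Delta)\le\mathcal A$.
\end{proposition}
\begin{proof}
The pole order of $g$ at a point is at most the sum of the pole orders of $f$ along the other extensions through that point. By (R3), poles occur only at special points. Note that $f$ has no poles along extensions of type $E_6$ or $G_{33}$ when $T=D_6$ or $G(3,3,5)$. The order is at most $\nu$ if $\sigma=1$. It is at most $2\nu$ for $J=E_6$ or $E_8$, at most $\nu+w/4$ for $J=E_7$, and at most $2\nu+4w/5$ for $G_{33}\subset G_{34}$. Since $\nu\le\theta w$, each of these numbers is at most $(w+\nu)\kappa/\sigma$.

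At a cusp, choose an isotropic $\rho^*\in V_\Delta$ with $\ip\rho{\rho^*}=1$, and write
\[
 \xi=\rho^*+i\tau\rho+uv_0,\qquad\tau=x+iy,\qquad-\ip\xi\xi=2y-|u|^2 .
\]
Then $\Omega_\rho=\{y>1/(2\kappa)\}$. By Lemma~\ref{cusp}, the poles of $f$ in a deep horoball lie over a lattice in the $u$-plane of covolume $\vol\Lambda/\sigma_0$. They lie along disks of type $T$, so they have order at most $\nu$.

Expand $f=\sum_sf_s(u)e^{-is\tau}$ in a Fourier series. Heisenberg translations preserve each term and preserve $2y-|u|^2$. So, for $f_s\ne0$, the function $\log|f_s(u)|+s|u|^2/2$ is doubly periodic. Its Laplacian has mean zero, which gives
\[
 s\le\pi\nu\sigma_0/\vol\Lambda\le(w+\nu)\kappa .
\]
The last step uses that $\theta\sigma_0/(1+\theta)$ is at most $1/4$ in the real case and at most $1/3$ in the complex case. Thus $g$ is meromorphic at the cusp and grows at most like $e^{(w+\nu)\kappa y}$.

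The function $\log|g|-\frac12(w+\nu)\log(-\ip\xi\xi)$ is defined on $\Delta/\Pi_\Delta$. Its Laplacian is $(w+\nu)/2$ times the area form, plus $2\pi$ times the divisor of $g$. By Stokes's theorem,
\[
 \area(\Delta/\Pi_\Delta)\le\sum_{\text{special points}}4\pi\kappa/\sigma+\sum_{\text{cusps}}2\kappa\tau_0=\mathcal A ,
\]
where $\tau_0$ is the period of $\tau$ at the cusp.
\end{proof}

\subsection{The packing}
Put $z=\ip v{v'}$. For two special points, $|z|/\sqrt{\sigma\sigma'}$ is the hyperbolic cosine of half their distance. By the addition formula for $\cosh$, their regions are disjoint if
\begin{equation}\label{disjoint}
 |z|\ge\sqrt{(\sigma+\kappa)(\sigma'+\kappa')}+\sqrt{\kappa\kappa'} .
\end{equation}
The same criterion holds for cusps, by passing to the limit. A \emph{close pair} $(\rho,v)$ consists of a cusp and a special point with $\ip v\rho=\pm1$.

\begin{lemma}\label{overlap}
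Distinct regions are disjoint, with two possible exceptions, both in the real case.
\begin{enumerate}
\item[(i)] The two regions of a close pair may meet. Its cusp has $\vol\Lambda\ge\sqrt{15}/2$.
\item[(ii)] The regions of two points of type $E_6$ with $\ip v{v'}=-5/4$ may meet. In that case $(3v+v',v)$ and $(3v'+v,v')$ are close pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
All the numbers $z+\ip\varpi{\varpi'}$ are inner products of roots, and $|z|>\sqrt{\sigma\sigma'}$.

\smallskip\noindent\emph{Two special points.} The right side of \eqref{disjoint} is at most $1.9<\sqrt{15}/2$. If $\sigma=\sigma'=1$, then $z$ itself is an inner product of roots, and $|z|\ge2$.

If $\sigma=\sigma'<1$, the inner products include $z-\sigma$, $z+1-\sigma$ and $z+2-\sigma$. If these all have absolute value at least $2$, then $|z|^2\ge4-\sigma(1-\sigma)\ge15/4$. Otherwise $z\in\sigma+\Z$ by Lemma~\ref{gap}, and we compare $|z|$ with $\sigma+2\kappa$.
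\begin{itemize}
\item For $E_8$, $|z|\ge3/2>7/6$. For $E_7$, $|z|\ge4/3=\sigma+2\kappa$.
\item For $G_{34}$, the number $z+\sqrt{-3}/2$ is also an inner product. So $z\ne\pm3/2$, and $|z|\ge5/2$.
\item For $E_6$, either $|z|\ge7/4>3/2$ or $z=-5/4$.
\end{itemize}
Suppose that $z=-5/4$. Each of the roots
\[
 \tfrac12(1,1,1,1,1)+v,\quad\tfrac12(1,1,1,-1,-1)+v',\quad\tfrac12(1,-1,-1,1,1)+v,\quad\tfrac12(-1,-1,-1,-1,1)+v
\]
after the first has inner product $-1$ with the sum of the preceding ones. So their sum $(1,0,0,0,1)+\rho$ is a root, where $\rho=3v+v'$. The vector $\rho$ is isotropic. It is a cusp, because the reflections in this root and in $(1,0,0,0,1)$ have a nontrivial unipotent product. Since $\ip v\rho=1$, Lemma~\ref{gap} shows that $1$ is a shortest vector of $\Lambda$. This proves the assertion in (ii).

The remaining pair of special points has types $D_6$ and $E_6$, with inner products $z\pm1/2$. These cannot both have absolute value $1$, since $|z|^2>3/4$. So either both have absolute value at least $2$, or both are integers. Hence $|z|\ge3/2$, while the right side of \eqref{disjoint} is $(\sqrt{45}+\sqrt3)/\sqrt{32}<3/2$.

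\smallskip\noindent\emph{A cusp $v=\rho$ and any other $v'$, in the complex case.} The inner products include $z$ and $z+\epsilon$ for every unit $\epsilon$. If $|z+\epsilon|<2$, then $z=-\epsilon$ or $-2\epsilon$ by Lemma~\ref{gap}. But then another $z+\epsilon'$ has the forbidden absolute value $\sqrt3$. So $|z+\epsilon|\ge2$ for all $\epsilon$. This gives $|z|^2-\sqrt3\,|z|+1\ge4$, and $|z|>2.8$. The right side of \eqref{disjoint} is less than $9/7+1.21<2.5$.

\smallskip\noindent\emph{The same pair in the real case.} For $\lambda\in\Lambda$, the inner products include $\lambda z$ and $\lambda z\pm1$. So $\lambda z$ is an integer or has absolute value at least $2$. If $|z|\ge2$, then \eqref{disjoint} holds. Otherwise $z=\pm1$. Then all nonreal elements of $\Lambda$ have absolute value at least $2$, so $\vol\Lambda\ge\sqrt{15}/2$ and $\kappa<0.41$. If $v'$ is also a cusp, then $\kappa'<0.41$ by symmetry, and \eqref{disjoint} holds again.
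\end{proof}

\begin{proposition}\label{lower}
We have $\mathcal A<\area(\Delta/\Pi_\Delta)$.
\end{proposition}
\begin{proof}
If there is no close pair, the regions form a locally finite family of disjoint disks and horodisks. Such a family misses an open set, and we are done. Otherwise we attach to each close pair an uncovered set that outweighs the overlaps.

Let $(\rho,v)$ be a close pair, and use the coordinate $\tau=x+iy$ at $\rho$. Then $\Omega_\rho\subset\{y>1.2\}$. By its defining inequality, any other region $\Omega_{v'}$ is a Euclidean disk with
\[
 \text{center }\Bigl(x_{v'},\ \frac{\sigma'/2+\kappa'}{|\ip{v'}\rho|^2}\Bigr)\quad\text{and radius}\quad\frac{\sqrt{\kappa'(\sigma'+\kappa')}}{|\ip{v'}\rho|^2}.
\]
If $|\ip{v'}\rho|\ge2$, it lies in $\{y<1/2\}$. If $\ip{v'}\rho=\pm1$, it has radius less than $0.65$ and lies in $\{y<1.4\}$.

In the latter case, for a region other than $\Omega_v$, we claim that $|x_v-x_{v'}|\ge\sqrt{15}/2>1.93$. After changing the signs of the roots, $\ip v\rho=\ip{v'}\rho=1$. Then
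\[
 z=\ip v{v'}=(\sigma+\sigma')/2\pm i(x_v-x_{v'}).
\]
If $v'$ is a cusp, then $z\ne\pm1$, so $|z|\ge2$, and the claim follows from $0<\operatorname{Re}z\le1/2$. If $v'$ is a special point, the preceding proof gives $|z|\ge5/4$, so $z$ is not real. By the same proof and Lemma~\ref{gap}, all the numbers $z+\ip\varpi{\varpi'}$ then have absolute value at least $2$. The values $\ip\varpi{\varpi'}$ proceed in steps of one from at most $-1/2$ to a positive number. So one of these numbers has real part in $[-1/2,1/2]$, and the claim follows.

Consequently the set
\[
 W_{\rho,v}=\{0.65<|x-x_v|<0.93,\ \ 0.5<y<1.2\}
\]
meets no region. Its area is $0.56\,(2-5/6)>0.65$. These sets are pairwise disjoint. For a common cusp, this follows from the claim. A set belonging to another cusp $\rho'$ lies in the horodisk at $\rho'$ with $\kappa'=1$. If $|\ip{\rho'}\rho|\ge2$, that horodisk lies in $\{y<1/2\}$. Otherwise it has radius $1$ and lies in $\{|x-x_v|>0.93\}$.

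It remains to bound the overlaps. The set $\Omega_\rho\cap\Omega_v$ lies in $\{|x-x_v|<0.65,\ 1.2<y<1.4\}$, which has area less than $0.16$. In case (ii) of Lemma~\ref{overlap}, take $\rho=3v+v'$, so that $\ip{v'}\rho=-3$. Then $\Omega_v\cap\Omega_{v'}$ lies in $\{|x-x_{v'}|<0.65/9,\ 0.1<y<1.4/9\}$, which has area less than $0.52$. Charge half of this overlap to each of its two close pairs. A close pair determines $v'$, so it is charged at most once in this way.

Each close pair thus accounts for overlaps of area less than $0.16+0.26$, and for an uncovered set of area greater than $0.65$. The construction is invariant under the torsion-free group $\Pi_\Delta$. Summing over its orbits proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A counterexample with $n\ge9$ minimal contains a surface as in Corollary~\ref{cases}. Propositions~\ref{upper} and~\ref{lower} then contradict each other.
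\end{proof}

\end{document}
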